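\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\vep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Exponential mixing of equilibrium states]
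{Finiteness and exponential mixing of equilibrium states for
non-uniformly expanding maps, with or without critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a local homeomorphism with Lipschitz inverse on any compact
metric space, and a H\"older potential whose pressure is approached by
expanding measures and attained by no other ergodic measure. We show
that ergodic equilibrium states exist, are finite in number, and mix
exponentially fast up to a period. No smallness condition is imposed
on the potential or on the contraction of the map. The same holds for
smooth maps with arbitrary critical set, provided hypersurfaces carry
less than the full pressure. This covers all $C^\infty$
entropy-expanding maps in the sense of Buzzi.
\end{abstract}

\maketitle

\section{Introduction}

A uniformly expanding map has finitely many ergodic equilibrium states
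for each H\"older potential, and each of them mixes exponentially fast
up to a period. Since the work of Alves, Bonatti, Viana~\cite{ABV},
much effort has gone into deciding how much of this survives when
expansion holds only on average. Varandas, Viana~\cite{VV} obtained
existence and finiteness for local homeomorphisms of finite-dimensional
Besicovitch spaces, and uniqueness and exactness in the topologically
mixing case. Their maps expand outside a region covered by few
injectivity domains and contract only slightly inside it, and their
potentials have small oscillation.

That theorem has been extended in several directions. Ramos,
Viana~\cite{RV} and Alves, Oliveira, Santana~\cite{AOS} proved
finiteness for hyperbolic potentials, which are defined by a pressure
gap. Pinheiro, Varandas~\cite{PV} introduced the larger class of
expanding potentials and proved existence and uniqueness for strongly
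transitive maps, allowing non-degenerate critical sets. Exponential
mixing was obtained under additional quantitative restrictions on the
potential by Castro, Varandas~\cite{CV} and Afonso, Ramos,
Siqueira~\cite{ARS}, and for expanding potentials of transitive circle
maps by Bomfim, Fernandes~\cite{BF}.

For smooth maps with arbitrary critical set, Buzzi~\cite{Bu00,Bu09}
introduced entropy-expansion, which asks that hypersurfaces carry less
entropy than the whole manifold, and deduced finiteness of the ergodic
measures of maximal entropy. Recently Delplanque, Li~\cite{DL} proved
exponential mixing of these measures, and of the equilibrium states of
potentials close to zero. They assume that $f$ is $C^\infty$ and
satisfies the stronger condition $\htop(f)>(m-1)\lambda(f)$, where $m$
is the dimension and $\lambda(f)$ is the growth rate of the
derivative. They also obtain limit theorems and continuity of
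exponents, which we do not discuss.

This paper advances both lines. Theorem~\ref{t.A} gives existence,
finiteness and exponential mixing for \emph{every} expanding H\"older
potential of a local homeomorphism with Lipschitz inverse, on any
compact metric space and without transitivity. It strengthens
\cite[Theorem~A]{VV} in both hypothesis and conclusion.
Theorem~\ref{t.B} gives the same conclusions for $C^r$ maps with
arbitrary critical set, under a gap between the pressure and its
codimension one analogue. In particular, exponential mixing holds for
\emph{all} $C^\infty$ entropy-expanding maps, and for an explicit range
of potentials.

The strategy has two parts. First we prove a criterion,
Theorem~\ref{t.D}: it suffices that measures of almost maximal pressure
give definite weight to one fixed hyperbolic block. This is a metric
form of the strong positive recurrence of Buzzi, Crovisier,
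Sarig~\cite{BCS25}, adapted to endomorphisms in \cite{DL}. Those papers
rely on symbolic codings from smooth Pesin theory, which are not
available on a metric space. We use instead the nice, or nested, sets
of Rivera-Letelier~\cite{RL} and Pinheiro~\cite{Pi}, and we view the
induced maps as first returns in the natural extension, as in
Dobbs~\cite{Do}. The main new step is the exponential tail estimate in
Proposition~\ref{p.tail}. Then we verify the criterion. For smooth maps
we follow orbits through a tree of Yomdin charts, similar to the
resolutions in \cite{Bu09}. At each step, either the current chart can
be inverted on a ball of definite size, which yields a hyperbolic time,
or the orbit is close to one of few hypersurfaces, which costs
pressure. The idea that codimension one entropy controls the
obstructions is due to Buzzi, and related dichotomies between times
appear in \cite{Bur24,DL}.

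Section~\ref{s.statements} contains the statements and
Section~\ref{s.prelim} some background. The induced maps are built in
Section~\ref{s.induced}, and the criterion is proved in
Section~\ref{s.D}. Theorems~\ref{t.A} and~\ref{t.B} are deduced from it
in Sections~\ref{s.A} and~\ref{s.B}.

\section{Statement of the results}\label{s.statements}

\subsection{Hypotheses}

Throughout, $f:M\to M$ is a continuous map of a compact metric space
and $\phi:M\to\R$ is H\"older continuous. Measures are invariant Borel
probabilities. We write $S_n\phi=\sum_{j<n}\phi\circ f^j$,
$$
P_\mu=h_\mu(f)+\int\phi\,d\mu,\qquad P=\Ptop(f,\phi)=\sup_\mu P_\mu ,
$$
and call $\mu$ an \emph{equilibrium state} if $P_\mu=P$. The natural
extension $\hat f$ is the shift on the space of full orbits
$\hat x=(x_n)_{n\in\Z}$, and $\hat\mu$ denotes the lift of $\mu$.

A \emph{branch} of order $|\psi|=n\ge0$ is a map $\psi$ from an open
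set into $M$ such that $f^n\circ\psi$ is the identity and the maps
$\psi_t=f^{n-t}\circ\psi$, $0\le t\le n$, are Lipschitz. Given $C\ge1$
and $c,\delta>0$, let $H_n=H_n(C,c,\delta)$ be the set of points $x$
for which there is a branch $\psi$ of order $n$ on the open ball
$B(f^nx,\delta)$ with
$$
\psi(f^nx)=x\quad\text{and}\quad \Lip\psi_t\le Ce^{-ct}
\quad\text{for }0\le t\le n.
$$
This is a version of the hyperbolic and zooming times of
\cite{ABV,Pi}. The set
$$
\La(C,c,\delta)=\{\hat x: x_{-n}\in H_n\text{ for all }n\ge0\}
$$
is called a \emph{block}. An ergodic measure $\mu$ is \emph{expanding}
if $\hat\mu(\La)>0$ for some block $\La$. Following \cite{PV}, the
potential is called \emph{expanding} if
\begin{itemize}
\item[(E)] $P_\mu<\sup\{P_{\mu'}:\mu'\text{ ergodic and expanding}\}$
for every ergodic measure $\mu$ that is not expanding.
\end{itemize}
This holds whenever ergodic equilibrium states exist and are all
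expanding. It also holds whenever the supremum of $P_\mu$ over
non-expanding ergodic measures is less than $P$.

We consider two settings:
\begin{itemize}
\item[(I)] $f$ is a local homeomorphism with Lipschitz inverse: there
are $L\ge1$ and $\vep_1>0$ such that $d(y,z)\le L\,d(fy,fz)$ whenever
$d(y,z)\le2\vep_1$.
\item[(II)] $M$ is a compact connected Riemannian manifold of dimension
$m\ge1$, possibly with boundary, and $f(M)\subset\inte M$. Here we set
$\vep_1=1$.
\end{itemize}
In setting (I) define, with the convention $\sup\emptyset=0$,
$$
L_n(x)=\lim_{\vep\to0}\ \sup_{y\ne z\in B(x,\vep)}
\frac{d(y,z)}{d(f^ny,f^nz)},\qquad
\chi(\mu)=\lim_{n\to\infty}\frac1n\int\log L_n\,d\mu .
$$
By Lemma~\ref{l.pliss}, an ergodic measure is expanding if and only if
$\chi(\mu)<0$. For a $C^1$ local diffeomorphism this means that all
Lyapunov exponents are positive.

In setting (II) we regard $M$ as a submanifold of some $\R^D$ and write
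$\|\sigma\|_r=\max_{1\le s\le r}\sup\|D^s\sigma\|$. A \emph{disk} is a
$C^r$ map $\sigma:[0,1]^{m-1}\to M$ with $\|\sigma\|_r\le1$, or its
image. Let $d_n(x,y)=\max_{0\le j\le n}d(f^jx,f^jy)$, and let
$B(x,n,\vep)$ be the closed $d_n$-ball. Let $Z_n(A,\vep)$ be the
supremum of $\sum_{x\in E}e^{S_n\phi(x)}$ over the sets $E\subset A$
that are $(n,\vep)$-separated, that is, whose points are more than
$\vep$ apart for $d_n$. Put
\begin{gather*}
P_r^{m-1}(f,\phi)=\lim_{\vep\to0}\limsup_{n\to\infty}\frac1n
\log\sup_{\sigma\text{ disk}}Z_n(\sigma,\vep),\\
\lambda(f)=\lim_{n\to\infty}\frac1n\log^+\|Df^n\|_\infty .
\end{gather*}
For $C^\infty$ maps, $H^{m-1}(f)=\lim_{r\to\infty}P_r^{m-1}(f,0)$ is
the codimension one entropy, and $f$ is \emph{entropy-expanding} if
$H^{m-1}(f)<\htop(f)$; see \cite{Bu09}.

Finally, let $\Omega=\bigcap_nf^n(M)$. We call $f$ \emph{strongly
transitive} if $\Omega\subset\bigcup_nf^n(U)$ for every open set $U$
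meeting $\Omega$. We call it \emph{topologically mixing} if, for every
such $U$, we have $\Omega\subset f^n(U)$ for some $n$, and hence for
all larger $n$. For surjective maps this is the definition used in
\cite{VV}.

\subsection{Existence and mixing of equilibrium states}

\begin{maintheorem}\label{t.A}
Let $f$ be a local homeomorphism with Lipschitz inverse on a compact
metric space, and let $\phi$ be a H\"older potential satisfying (E).
\begin{enumerate}
\item There is a finite positive number of ergodic equilibrium states.
They are expanding, and every equilibrium state is a convex combination
of them.
\item Each of them has the form $\frac1p\sum_{j<p}f^j_*\mu_0$, where
$\mu_0$ is invariant and exact for $f^p$ and
$$
\Big|\int u\,(v\circ f^{pn})\,d\mu_0-\int u\,d\mu_0\int v\,d\mu_0\Big|
\le K(u)\,\|v\|_\infty\,\tau^n
$$
for all H\"older $u$, bounded measurable $v$ and $n\ge0$. The rate
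$\tau<1$ depends on $u$ only through its H\"older exponent.
\item If $f$ is strongly transitive then the equilibrium state is
unique. If $f$ is topologically mixing then, in addition, (2) holds
with $p=1$.
\end{enumerate}
\end{maintheorem}

Thus, in setting (I), condition (E) is necessary and sufficient for
item (1), and by itself it forces exponential mixing up to a period.
The next result makes no assumption on the critical set.

\begin{maintheorem}\label{t.B}
In setting (II), let $f$ be of class $C^r$ for an integer $r\ge2$, and
let $\phi$ be a H\"older potential with
\begin{equation}\label{e.gap}
P_r^{m-1}(f,\phi)+\frac{2m}{r}\lambda(f)<\Ptop(f,\phi).
\end{equation}
Then conclusions (1), (2) and (3) of Theorem~\ref{t.A} hold.
\end{maintheorem}

We do not claim that the constant $2m$ is optimal; compare
\cite{Bur14} for $m=1$. Since
$P_r^{m-1}(f,\phi)\le P_r^{m-1}(f,0)+\sup\phi$ and
$P\ge\htop(f)+\inf\phi$, taking $r$ large gives:

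\begin{maincorollary}\label{c.C}
Let $f$ be a $C^\infty$ entropy-expanding map. Then conclusions (1),
(2) and (3) hold for every H\"older potential such that
$$
\sup\phi-\inf\phi<\htop(f)-H^{m-1}(f).
$$
In particular, they hold for the measures of maximal entropy.
\end{maincorollary}

Both theorems come from the following criterion.

\begin{maintheorem}\label{t.D}
In either setting, assume that $P<\infty$, that (E) holds, and that
\begin{itemize}
\item[(R)] there are a block $\La$ and $\eta>0$ such that
$\hat\mu(\La)\ge\eta$ for every expanding ergodic measure with
$P_\mu>P-\eta$.
\end{itemize}
Then conclusions (1) and (2) hold. Conclusion (3) holds if, moreover,
\begin{itemize}
\item[(S)] for every ergodic equilibrium state $\mu$ and $\mu$-almost
every $y$, each point $x\in f(M)$ with $f^nx=y$ is the image of $y$
under a branch of order $n$.
\end{itemize}
\end{maintheorem}

\subsection{Examples}

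\begin{example}
The hypotheses (H1), (H2), (P) of \cite{VV} imply (E). Indeed, by
Theorems A and B there, ergodic equilibrium states exist and, for each
of them, almost every $x$ satisfies $L_n(x)\le e^{-cn}$ for infinitely
many $n$. Hence $\chi\le-c$.
\end{example}

\begin{example}
Let $f$ be a $C^1$ local diffeomorphism of a closed connected
$m$-manifold. In the spirit of \cite{OV}, suppose that
$$
\sup\phi-\inf\phi<\htop(f)-\max_{0\le k<m}\log\|\wedge^kDf\|_\infty .
$$
A non-expanding ergodic measure has fewer than $m$ positive exponents,
so (E) follows from Ruelle's inequality. The contraction of $f$ and the
H\"older constant of $\phi$ may be arbitrarily large.
\end{example}

\begin{example}
Cutting disks into small cubes shows that
$H^{m-1}(f)\le(m-1)\lambda(f)$. So Corollary~\ref{c.C} applies to all
maps satisfying the condition $\htop(f)>(m-1)\lambda(f)$ of \cite{DL}.
It applies to other maps as well. Products of $C^\infty$ interval maps
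with positive entropy are entropy-expanding, and so are their small
$C^\infty$ perturbations \cite{Bu98,Bu09}. Take $f=g\times g$, where
$g(x)=1-ax^2$ on $[-1.1,1.1]$ and $a$ is slightly larger than the
Feigenbaum parameter $1.401\dots$ Then $\htop(f)$ is positive and close
to zero, while the fixed point of $g$ gives $\lambda(f)>\log(3/2)$.
\end{example}

\section{Preliminary results}\label{s.prelim}

The letter $K$ denotes constants that may change from line to line.

\subsection{Branches and blocks}

The sets $H_n$ are closed, by the Arzel\`a--Ascoli theorem, and
$f(H_{n+1})\subset H_n$. So blocks are compact and
$\hat\mu(\La)=\lim_n\mu(H_n)$. If $\mu$ is ergodic and
$\hat\mu(\La)>0$, then almost every point belongs to infinitely many
$H_n$. A block grows when $C$ increases or $c,\delta$ decrease, so any
finite union of blocks is contained in a block.

\begin{lemma}\label{l.unique}
Branches are open maps. Let $\psi,\psi'$ be branches of the same order
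on a ball $D$ such that all the sets $\psi_t(D)$, $\psi'_t(D)$ have
diameter at most $\vep_1$. If $\psi$ and $\psi'$ agree at one point,
then they coincide.
\end{lemma}

\begin{proof}
In setting (I), a continuous section of a local homeomorphism is open.
For $y\in D$, the points $\psi_t(y)$ and $\psi'_t(y)$ are at most
$2\vep_1$ apart. By induction on $t$ they have the same image under
$f$, and so they are equal. In setting (II), openness is invariance of
domain. The coincidence set is closed, and it is open because it equals
$\psi^{-1}(\psi'(D))$. Since $D$ is connected, the lemma follows.
\end{proof}

\subsection{Countable shifts and towers}

Let $\cA$ be a non-empty finite or countable set and let $T$ be the
shift on $\cA^\N$. A function $\Psi$ is \emph{locally H\"older} if its
oscillation on cylinders $[w]$, $w\in\cA^k$, is at most $K\beta^k$ for
some $\beta<1$ and all $k\ge1$. Its pressure is
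$$
\Pi(\Psi)=\lim_{k\to\infty}\frac1k\log\sum_{w\in\cA^k}
\sup_{[w]}e^{S_k\Psi}.
$$

\begin{proposition}[{\cite[Chapter 2]{MU}}]\label{p.MU}
Let $\Psi$ be locally H\"older.
\begin{itemize}
\item[(a)] $\Pi(\Psi)$ is the supremum of the pressures over finite
subalphabets, and $h_\nu(T)+\int\Psi\,d\nu\le\Pi(\Psi)$ whenever
$\Psi\in L^1(\nu)$.
\item[(b)] If $\Pi(\Psi)<\infty$, there is an ergodic measure
$\nu_\Psi$, the Gibbs state, with
$$
K^{-1}\le\nu_\Psi([w])\,e^{k\Pi(\Psi)-S_k\Psi(\omega)}\le K
\quad\text{for all }k,\ w\in\cA^k,\ \omega\in[w].
$$
The logarithm of its Jacobian is locally H\"older.
\item[(c)] If also $\Psi\in L^1(\nu_\Psi)$, then equality holds in the
inequality of (a) exactly when $\nu=\nu_\Psi$.
\end{itemize}
\end{proposition}

\begin{corollary}\label{c.cylinder}
Suppose $\Pi(\Psi)\le0$, and let $\nu_k$ be measures with
$\Psi\in L^1(\nu_k)$ and $h_{\nu_k}(T)+\int\Psi\,d\nu_k\to0$. Then
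$\liminf_k\nu_k([w])>0$ for every word $w$.
\end{corollary}

\begin{proof}
By (a) we have $\Pi(\Psi)=0$ and
$\liminf_k\nu_k([w])\ge-\Pi(\Psi-1_{[w]})\ge0$. Suppose that
$\Pi(\Psi-1_{[w]})=0$. Comparing the two Gibbs states and summing over
all cylinders of length $n$, we get
$1\le K\int\exp(-S_n1_{[w]})\,d\nu_\Psi$ for every $n$. This
contradicts the ergodic theorem, because $\nu_\Psi([w])>0$.
\end{proof}

Let $R:\cA^\N\to\{1,2,\dots\}$ depend only on the first symbol, and let
$p$ be the greatest common divisor of its values. The \emph{tower map}
$F$ acts on $\{(\omega,j):0\le j<R(\omega)\}$ by
$F(\omega,j)=(\omega,j+1)$, where $(\omega,R(\omega))$ is identified
with $(T\omega,0)$.

\begin{proposition}[{\cite[Theorems 2 and 3]{You}}]\label{p.Young}
Let $\nu$ be a Gibbs state such that $\nu(R>n)$ decays exponentially.
Let $\nu^0$ be the normalized restriction of
$\nu\times\text{counting}$ to the levels $j\in p\Z$ of the tower. For
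each $\beta<1$ there is $\tau<1$ with the following property. If $u$ is
bounded and has oscillation $O(\beta^k)$ on the sets $[w]\times\{j\}$,
$w\in\cA^k$, then for all bounded $v$
$$
\Big|\int u\,(v\circ F^{pn})\,d\nu^0-\int u\,d\nu^0\int v\,d\nu^0\Big|
\le K(u)\,\|v\|_\infty\,\tau^n .
$$
\end{proposition}

Here Young's theorems are applied to $F^p$ on these levels, which is an
aperiodic tower with return time $R/p$.

\section{Induced maps}\label{s.induced}

In this section and the next we assume the hypotheses of
Theorem~\ref{t.D}. Enlarging the block in (R), we write it as
$\La=\La(C,2c,\delta)$ with $C\ge2$ and $\delta<1$.

\subsection{Removing short returns}

Fix $N$ with $Ce^{-cN}\le1/10$. Consider the map
$(x,k)\mapsto(fx,k+1)$ on $M\times\Z/N\Z$, where $1$ is added to the
distance between points in different copies of $M$. On a ball of radius
less than $1$, its branches are just the lifts of the branches of $f$,
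so Lemma~\ref{l.unique} remains valid on such balls. Every ergodic
measure of $f$ has an ergodic lift, and the projection preserves
entropy. Hence the extension satisfies (E) and (R), with the same $P$.
Moreover, conclusions (1) and (2) pass from the extension to $f$.

\emph{Until Subsection~\ref{ss.unique}, $f:M\to M$ denotes this
extension.} What we gain is that orbits can return to a small ball only
at multiples of $N$.

Fix $\rho>0$ with $3\rho<\delta$ and $4C\rho<\min\{\vep_1,1\}$. Cover
$M$ by balls $B_i=B(z_i,\rho)$, $1\le i\le s$, using the same balls in
every copy. Put $D_i=B(z_i,2\rho)$ and
$\hat B_i=\{\hat x\in\La:x_0\in B_i\}$. Define
$$
b_t=e^{-ct}\ \text{ if $N$ divides $t$},\qquad
b_t=Ce^{-ct}\ \text{ otherwise}.
$$
Then $Ce^{-2ct}\le b_t$ for $t\ge1$, and $b_nb_t=b_{n+t}$ if $N$
divides $n$.

An \emph{$i$-branch} is a branch $\psi$ on $D_i$ with
$\Lip\psi_t\le b_t$ for all $t\le|\psi|$. It is \emph{strong} if also
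$|\psi|>0$ and $\Lip\psi\le C^{-1}e^{-c|\psi|}$.
Lemma~\ref{l.unique} applies to any two $i$-branches of the same order.
The following properties of an $i$-branch $\psi$ are immediate.
\begin{itemize}
\item[(B1)] Every $\psi_t$ is an $i$-branch.
\item[(B2)] If $|\psi|>0$ and $\psi(D_i)$ lies in the same copy as
$D_i$, then $N$ divides $|\psi|$ and $\Lip\psi\le1/10$. So $\psi(D_i)$
has diameter at most $2\rho/5$.
\item[(B3)] If $\psi(D_i)\subset D_i$, then $\psi'\psi$ is an
$i$-branch for every $i$-branch $\psi'$.
\item[(B4)] If $\psi$ is strong and $\psi(D_i)\subset D_j$, then
$\psi'\psi$ is an $i$-branch for every $j$-branch $\psi'$.
\end{itemize}

\subsection{Markov structure}

We fix $i$ and often omit it from the notation. A \emph{chain} is a
sequence of $i$-branches $\psi^0=\mathrm{id},\psi^1,\dots,\psi^k$ such
that $\psi^l(B)$ meets $\psi^{l+1}(B)$ for each $l<k$. Let $V=V_i$ be
the union of the sets $\psi^k(B)$ over all chains. It is open and
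contains $B$.

\begin{lemma}\label{l.nice}
We have $V\subset B(z_i,3\rho/2)$. If $\psi$ is an $i$-branch and
$\psi(V)$ meets $V$, then $\psi(V)\subset V$ and $\psi(D)\subset D$.
\end{lemma}

\begin{proof}
We prove that $\psi^k(B)\subset B(z_i,3\rho/2)$ by induction on the
length $k$ of the chain. By (B2), this inclusion implies
$\psi^k(D)\subset D$. We may assume that $\psi^1,\dots,\psi^k$ have
positive order, since otherwise the chain can be shortened. Let
$\psi^e$ have the least order $n$ among them, and put
$\zeta^l=f^n\psi^l$ for $1\le l\le k$. These are $i$-branches,
consecutive sets $\zeta^l(B)$ intersect, and $\zeta^e=\mathrm{id}$. So
each $\zeta^l$ ends a chain of length less than $k$, and
$\zeta^l(D)\subset D$. By (B3), $\psi^e\zeta^l$ is an $i$-branch.

We claim that $\psi^e\zeta^l=\psi^l$. This is clear for $l=e$. If it
holds for $l$, then $\psi^ef^n$ fixes every point of $\psi^l(B)$, hence
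some point of $\psi^{l\pm1}(B)$. Then $\psi^e\zeta^{l\pm1}$ and
$\psi^{l\pm1}$ agree at a point, and they coincide by
Lemma~\ref{l.unique}. This proves the claim. So $\psi^e(D)$ contains
$\psi^k(B)$ and $\psi^1(B)$. It therefore meets $B$, and its diameter
is at most $2\rho/5$. This completes the induction.

Now $\psi(V)$ is the union of the sets $\psi\psi^k(B)$, and each
$\psi\psi^k$ is an $i$-branch by (B3). Any two of these sets are joined
by a finite sequence of them with consecutive intersections. Thus, if
one of them meets $V$, then every $\psi\psi^k$ ends a chain, and
$\psi(V)\subset V$. The last inclusion follows from (B2).
\end{proof}

Let $\cS=\cS_i$ be the set of $i$-branches $\psi$ of positive order
such that $\psi(V)$ meets $V$. It is closed under composition. Let
$\cA=\cA_i$ be the set of its elements that are not the composition of
two others.

Suppose that $\psi,\psi'\in\cS$ satisfy $|\psi'|\le|\psi|$ and
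$\psi(y)=\psi'(y')$ for some $y,y'\in V$. Then $\zeta=f^{|\psi'|}\psi$
maps $y$ to $y'$, so $\zeta\in\cS\cup\{\mathrm{id}\}$, and
$\psi=\psi'\zeta$ by Lemma~\ref{l.unique}. It follows that the open
sets $a(V)$, $a\in\cA$, are pairwise disjoint. Hence $\cA$ is at most
countable, and each element of $\cS$ is a composition of elements of
$\cA$ in exactly one way. We identify $\cS$ with the set of non-empty
words; $|w|$ still denotes the order.

Assume $\cA\ne\emptyset$. For $\omega\in\cA^\N$ define
$$
\pi(\omega)=\lim_{k\to\infty}\omega_0\cdots\omega_k(z_i)\in\overline V,
\qquad R(\omega)=|\omega_0|,\qquad
\Phi(\omega)=S_{R(\omega)}\phi(\pi\omega)-PR(\omega).
$$
Then $\pi(\omega)=\omega_0(\pi T\omega)$. If $\omega$ and $\omega'$
share their first $k\ge1$ symbols, then
\begin{equation}\label{e.contraction}
d(f^j\pi\omega,f^j\pi\omega')\le4\rho\,Ce^{-c(R(\omega)-j)}\,10^{1-k}
\quad\text{for }0\le j\le R(\omega).
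\end{equation}
So $\Phi=\Phi_i$ is locally H\"older.

\subsection{Lifting measures}

Let $\La_i$ be the set of orbits $\hat x$ such that, for every $n\ge0$,
we have $x_{-n}\in\psi(V)$ for some $i$-branch $\psi$ of order $n$. It
is a Borel set. It contains $\hat B_i$, because
$D_i\subset B(x_0,\delta)$ for $x_0\in B_i$.

\begin{lemma}\label{l.lift}
To each ergodic measure $\mu$ with $\hat\mu(\La_i)>0$ corresponds a
$T$-invariant measure $\mu^{(i)}$ on $\cA_i^\N$, which determines
$\mu$. It satisfies $\Phi_i\in L^1(\mu^{(i)})$ and
\begin{gather}
\mu^{(i)}([w])=\hat\mu\{\hat x\in\La_i:x_0\in w(V_i)\}/\hat\mu(\La_i),
\label{e.cyl}\\
h_{\mu^{(i)}}(T)+\int\Phi_i\,d\mu^{(i)}=(P_\mu-P)/\hat\mu(\La_i).
\label{e.abramov}
\end{gather}
\end{lemma}

\begin{proof}
Let $\hat x\in\La_i$ and $n\ge1$. By (B1) and (B3), we have
$\hat f^n\hat x\in\La_i$ if and only if $x_0\in\psi(V)$ for some
$\psi\in\cS$ of order $n$. So the first return time to $\La_i$, when
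finite, is $|a|$ for the unique $a\in\cA$ with $x_0\in a(V)$.

Recording these symbols assigns to almost every $\hat x\in\La_i$ an
itinerary in $\cA^\Z$. The itinerary determines $\hat x$, since the
position at each return is the image under $\pi$ of the symbols from
that return on. Thus the first return map, with the normalized
restriction of $\hat\mu$, is isomorphic to the shift on $\cA^\Z$ with
some invariant measure. Let $\mu^{(i)}$ be its one-sided marginal. Then
\eqref{e.cyl} holds. By Kac's formula,
$\int R\,d\mu^{(i)}=1/\hat\mu(\La_i)$, and $\mu$ is the image of the
normalized tower measure under $(\omega,j)\mapsto f^j\pi\omega$.
Finally, $|\Phi|\le KR$, and Abramov's formula gives
\eqref{e.abramov}.
\end{proof}

For a finite non-empty set $\cF\subset\cA$, consider the compact
invariant set
$$
X_\cF=\{f^j\pi\omega:\omega\in\cF^\N,\ 0\le j<R(\omega)\}.
$$

\begin{lemma}\label{l.horseshoe}
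Let $y\in\pi(\cF^\N)$. Then, summing over words in the alphabet $\cF$,
$$
\limsup_{n\to\infty}\frac1n\log\sum_{|w|=n}e^{S_n\phi(w(y))}
\le\Ptop(f|X_\cF,\phi).
$$
Consequently, $\Pi(\Phi)\le0$.
\end{lemma}

\begin{proof}
Each point of $X_\cF$ lies in an open set $a_t(D)$ with $t\ge1$, on
which $f$ is injective. By compactness, there is $\vep>0$ such that
distinct points of $X_\cF$ with the same image are more than $\vep$
apart. The points $w(y)$, $|w|=n$, are distinct by
Lemma~\ref{l.unique}, and $f^n$ maps all of them to $y$. Looking at the
last time at which two of their orbits differ, we see that they are
$(n,\vep)$-separated. This proves the inequality.

It follows that $\sum_w\exp(S_{|w|}\phi(w(y))-(P+t)|w|)$ converges for
every $t>0$. So the pressure of $\Phi-tR$ on $\cF^\N$ is at most zero.
Let $t\to0$ and use Proposition~\ref{p.MU}(a).
\end{proof}

\section{Proof of Theorem~\ref{t.D}}\label{s.D}

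\subsection{Linked indices}

We call $i$ \emph{active} if there is a strong $i$-branch $\gamma_i$
with $\gamma_i(D_i)\subset B_i$. In that case $\gamma_i\in\cS_i$.

If $\hat\mu(\hat B_i)>0$ for some $\mu$, then $i$ is active. Indeed, by
recurrence there is $\hat x\in\hat B_i$ such that $x_{-n}\to x_0$ along
a subsequence. The corresponding branches have Lipschitz constant at
most $Ce^{-2cn}$, so any of them with $n$ large will do.

If $i$ is active, then $\gamma_i^k$ is an $i$-branch with
$\Lip\gamma_i^k\le C^{-k}e^{-ck|\gamma_i|}$. Since $C\ge2$, we obtain:
\begin{itemize}
\item[(B5)] For any branch $\alpha$ on $D_i$, the composition
$\alpha\gamma_i^k$ is a strong $i$-branch for all large $k$.
\end{itemize}
Two active indices $i,j$ are \emph{linked} if there are branches
$\alpha:D_i\to D_j$ and $\beta:D_j\to D_i$.

\begin{lemma}\label{l.link}
If $i$ and $j$ are linked, there is $w\in\cS_j$ such that
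$$
\hat\mu(\La_i)\ge\hat\mu(\La_j)\,\mu^{(j)}([w])
$$
for every ergodic measure $\mu$ with $\hat\mu(\La_j)>0$.
\end{lemma}

\begin{proof}
By (B5), for large $k$ the map $\alpha'=\gamma_j\alpha\gamma_i^k$ is a
strong $i$-branch with image in $B_j$, and
$\beta'=\gamma_i\beta\gamma_j^k$ is a strong $j$-branch with image in
$B_i$. By (B4), $w=\alpha'\beta'$ belongs to $\cS_j$. Let
$\hat x\in\La_j$ with $x_0\in w(V_j)$, and let $n=|\alpha'|$. Then
$x_n\in B_i$ and $x_0=\alpha'(x_n)$. The past of $x_0$ is given by
$j$-branches, so (B1) and (B4) show that $\hat f^n\hat x\in\La_i$. Now
use \eqref{e.cyl} and the invariance of $\hat\mu$.
\end{proof}

\subsection{Exponential tails}

The idea of the next proof is that heavy tails would produce measures
of almost maximal pressure that hardly visit $\La_i$. By (R) these
measures must charge some other $\La_j$, and from there they are forced
back into $\La_i$.

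\begin{proposition}\label{p.tail}
If $i$ is active, then
$W_n=\sum_{a\in\cA_i,\,|a|=n}\sup_{[a]}e^{\Phi_i}$ decays
exponentially.
\end{proposition}

\begin{proof}
Suppose not. Then there are $n_k\to\infty$ and finite sets
$\cF_k\subset\{a\in\cA_i:|a|=n_k\}$ that contribute at least
$e^{-o(n_k)}$ to $W_{n_k}$. The oscillation of $\Phi_i$ on each $[a]$
is uniformly bounded. So Lemma~\ref{l.horseshoe} gives
$\Ptop(f|X_{\cF_k},\phi)\to P$. Choose ergodic measures $\mu_k$ on
$X_{\cF_k}$ with $P_{\mu_k}\to P$.

Since $\cF_k$ is finite, a diagonal argument shows that every full
orbit $\hat x$ in $X_{\cF_k}$ has a residue class modulo $n_k$ of
\emph{marked} times $t$, at which
$$
x_t\in\overline V_i\quad\text{and}\quad x_t=a(x_{t+n_k})
\text{ for some }a\in\cF_k .
$$
At marked times $\hat f^t\hat x\in\La(C,c,\rho/2)$. Hence $\mu_k$ is
expanding.

\smallskip\noindent
\textbf{Claim 1:} \emph{$\hat\mu_k(\La_i)\le1/n_k$.}

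It suffices to show that visits to $\La_i$ occur only at marked times.
Suppose that $0$ is marked, with $x_0=a(x_{n_k})$, and that
$\hat f^t\hat x\in\La_i$ for some $0<t<n_k$. There is an $i$-branch
$\psi$ of order $t$ with $\psi(x_t)=x_0$, and $x_t\in V$. The open set
$\psi(V)$ contains $x_0\in\overline V$, so it meets $V$, and
$\psi\in\cS$. The $i$-branch $\zeta=f^ta$ maps
$x_{n_k}\in\overline V$ to $x_t\in V$, so $\zeta\in\cS$ by continuity.
By Lemma~\ref{l.unique}, $a=\psi\zeta$. This contradicts $a\in\cA$ and
proves the claim.

\smallskip
By (R), after passing to a subsequence, there is $j$ such that
$\hat\mu_k(\hat B_j)\ge\eta/s$ for all $k$. In particular, $j$ is
active.

\smallskip\noindent
\textbf{Claim 2:} \emph{The indices $i$ and $j$ are linked.}

Fix $k$ and a full orbit $\hat x\in\hat B_j$ in $X_{\cF_k}$. Take $n$
large with $-n$ marked. The branch on $D_j$ that sends $x_0$ to
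$x_{-n}\in\overline V_i$ has small image, so it maps $D_j$ into $D_i$.
Next take a large marked time $n$. Composing elements of $\cF_k$ and
using (B1), we get an $i$-branch of order $n$ that sends $x_n$ to
$x_0\in B_j$. Its image is small, hence contained in $D_j$. This proves
the claim.

\smallskip
Let $w$ be given by Lemma~\ref{l.link}. Since
$\hat\mu_k(\La_j)\ge\eta/s$, formula \eqref{e.abramov} and
Lemma~\ref{l.horseshoe} show that Corollary~\ref{c.cylinder} applies to
$\Phi_j$ and the measures $\mu_k^{(j)}$. Therefore
$$
\liminf_k\hat\mu_k(\La_i)\ge\frac\eta s\,\liminf_k\mu_k^{(j)}([w])>0 ,
$$
which contradicts Claim 1.
\end{proof}

\subsection{Existence, finiteness and mixing}

Call $i$ \emph{maximal} if it is active and $\Pi(\Phi_i)=0$. In that
case let $\nu_i$ be the Gibbs state of $\Phi_i$. Then
$\nu_i(R=n)\le KW_n$ decays exponentially, so $R$ and $\Phi_i$ are
integrable. Let $\bar\nu_i$ be the $f$-invariant image of the
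normalized tower measure under $(\omega,j)\mapsto f^j\pi\omega$.

\begin{lemma}\label{l.identify}
If $i$ is active and $\mu$ is an ergodic equilibrium state with
$\hat\mu(\La_i)>0$, then $i$ is maximal, $\mu^{(i)}=\nu_i$ and
$\mu=\bar\nu_i$.
\end{lemma}

\begin{proof}
The right hand side of \eqref{e.abramov} vanishes. As
$\Pi(\Phi_i)\le0$, Proposition~\ref{p.MU}(a) gives $\Pi(\Phi_i)=0$.
Then Proposition~\ref{p.MU}(c) gives $\mu^{(i)}=\nu_i$.
\end{proof}

By (E), every ergodic equilibrium state is expanding. By (R), it
charges some $\hat B_i$, and so it is one of the finitely many measures
$\bar\nu_i$. Almost every ergodic component of an equilibrium state is
an equilibrium state. Thus only existence is missing from conclusion
(1).

By (E) there are expanding ergodic measures $\mu_k$ with
$P_{\mu_k}\to P$. By (R) we may assume that
$\hat\mu_k(\hat B_i)\ge\eta/s$ for a fixed $i$. Then $i$ is maximal, by
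\eqref{e.abramov}. Since $\nu_i$ is ergodic and positive on cylinders,
almost every $\omega$ contains the word $\gamma_i$ infinitely often.
For such $\omega$ all the points $\pi T^k\omega$ lie in $V_i$. As the
sets $a(V_i)$ are disjoint, $\pi$ is injective on these sequences. So
the projection from the tower is countable-to-one on a set of full
measure, and it preserves entropy. By Abramov's formula and
Proposition~\ref{p.MU}(c),
$$
(P_{\bar\nu_i}-P)\int R\,d\nu_i=h_{\nu_i}(T)+\int\Phi_i\,d\nu_i=0 .
$$
This proves (1).

For (2), apply Proposition~\ref{p.Young} to $\nu_i$, and let $\mu_0$ be
the image of $\nu^0$. Then $\bar\nu_i=\frac1p\sum_{j<p}f^j_*\mu_0$. By
\eqref{e.contraction}, a H\"older function $u$ lifts to a function on
the tower of the required kind, with $\beta$ depending only on the
exponent. This gives the correlation estimate. If $A=f^{-pn}(A_n)$ for
every $n$, then taking $v=1_{A_n}$ yields
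$\int_Au\,d\mu_0=\mu_0(A)\int u\,d\mu_0$ for all H\"older $u$. So
$\mu_0(A)\in\{0,1\}$, and $\mu_0$ is exact.

\subsection{Uniqueness}\label{ss.unique}

From now on $f$ denotes the original map again, and $\tilde f$ its
extension. Let $B_i'$ and $D_i'$ be the projections of $B_i$ and $D_i$
to $M$. Assume (S) and that $f$ is strongly transitive. Let
$\mu_1,\mu_2$ be ergodic equilibrium states of $\tilde f$, charging
$\hat B_i$ and $\hat B_j$ respectively.

Project a $\hat\mu_1$-typical orbit in $\hat B_i$ to an orbit $\hat x$
of $f$. Then $x_0\in\Omega$ has the property in (S), and
$x_{-n}\to x_0$ along a subsequence. The ball $B_j'$ meets $\Omega$,
and it is contained in $f(M)$ because $j$ is active. So
$x_0\in f^\ell(B_j')$ for some $\ell$, and there is a branch $\zeta$ of
order $\ell$ from a neighborhood $U$ of $x_0$ into $B_j'$. For large
$n$ in the subsequence, the branch $\psi$ on $D_i'$ that sends $x_0$ to
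$x_{-n}$ has image in $U$. Thus $\alpha=\zeta\psi$ is a branch from
$D_i'$ into $D_j'$. In the same way we get a branch
$\beta:D_j'\to D_i'$. Replacing it by $\beta(\alpha\beta)^{N-1}$, we
may assume that $N$ divides $|\alpha|+|\beta|$.

The lift of $\alpha$ maps $D_i$ into a translate of $D_j$ by an element
of $\Z/N\Z$. Translate $\mu_2$ and $j$ accordingly; this does not
change the projection of $\mu_2$ to $M$. Now $i$ and $j$ are linked.
Since $\mu_2^{(j)}=\nu_j$ is positive on cylinders, Lemma~\ref{l.link}
gives $\hat\mu_2(\La_i)>0$. By Lemma~\ref{l.identify},
$\mu_2=\bar\nu_i=\mu_1$. Hence $f$ has a unique equilibrium state
$\mu$.

If $f$ is topologically mixing, then $\ell$ may be any large integer.
Choosing one $\psi$ that works for $2N$ consecutive values of $\ell$,
we get branches $\alpha$ of $2N$ consecutive orders. This has two
consequences. First, no translation is needed above. So $\tilde f$ has
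a unique equilibrium state, which must be the product of $\mu$ and the
uniform measure. Second, taking $j=i$, we find two branches of
$\tilde f$ from $D_i$ into itself whose orders differ by $N$. By (B5),
the corresponding compositions $\gamma_i\alpha\gamma_i^k$ belong to
$\cS_i$ for large $k$. So the period of the tower divides $N$, and by
(B2) it equals $N$. The measure $\mu_0$ lives on one copy of $M$, and
therefore it projects to $\mu$. This gives the estimate in (2) for
$\mu$ along multiples of $N$. Replacing $v$ by $v\circ f^j$,
$0\le j<N$, gives it at all times. The proof of Theorem~\ref{t.D} is
complete. \qed

\section{Proof of Theorem~\ref{t.A}}\label{s.A}

We work in setting (I), where (S) is automatic. The functions $L_n$ are
upper semicontinuous, and they satisfy $L_n\le L^n$ and
$L_{n+k}\le L_n\cdot(L_k\circ f^n)$. By the subadditive ergodic
theorem, $\chi(\mu)$ is the average of $\chi$ over the ergodic
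components of $\mu$. The next lemma is an argument of Pliss type;
compare \cite{ABV,BCS25}.

\begin{lemma}\label{l.pliss}
If $\chi(\mu)<0$, there are a block $\La$ and $\eta>0$ such that
$\hat\nu(\La)\ge\eta$ for all measures $\nu$ in a weak$^*$ neighborhood
of $\mu$. Conversely, $\chi(\mu)<0$ for every expanding ergodic
measure.
\end{lemma}

\begin{proof}
Choose $n\ge1$, a continuous function $u>\log L_n$, and $c>0$ such that
$\int u\,d\mu<-2c$. Every point has an open neighborhood $U$ such that
$f^j(U)$ has diameter less than $\vep_1$ for $j\le n$, and
$$
d(y,z)\le e^{u(x)}d(f^ny,f^nz)\quad\text{for all }x,y,z\in U.
$$
Cover $M$ by finitely many compact sets, each contained in such a $U$.
Since the sets $f^n(U)$ are open, there is $\delta>0$ with the
following property. For every $x$ there is a branch $\psi$ of order $n$
on $B(f^nx,\delta)$ with $\psi(f^nx)=x$, $\Lip\psi\le e^{u(x)}$ and
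$\Lip\psi_t\le L^n$ for $t\le n$. Let
$$
\Gamma=\Big\{\hat x:\sum_{l=1}^ku(x_{-ln})\le-ck
\text{ for all }k\ge1\Big\}.
$$
Along an orbit in $\Gamma$ these branches can be composed indefinitely,
because the $k$-th composition is $e^{-ck}$-Lipschitz and so maps
$B(x_0,\delta)$ into $B(x_{-kn},\delta)$. Hence
$\Gamma\subset\La(L^ne^c,c/n,\delta)$.

Put $v(\hat x)=u(x_{-n})+c$. The maximal ergodic theorem for
$\hat f^{-n}$ says that $\int_{\Gamma^c}v\,d\hat\nu\ge0$. If
$\int u\,d\nu<-2c$, it follows that
$$
-c>\int v\,d\hat\nu\ge\int_\Gamma v\,d\hat\nu
\ge-\|v\|_\infty\,\hat\nu(\Gamma).
$$
This proves the first claim. For the converse, note that
$L_n\le Ce^{-cn}$ on $H_n(C,c,\delta)$, because branches are open.
\end{proof}

\begin{lemma}\label{l.entropy}
Let $\xi$ be a finite Borel partition of diameter less than $\vep_1$.
Then $h_\mu(f)=h_\mu(f,\xi)$ for every expanding ergodic measure $\mu$.
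\end{lemma}

\begin{proof}
Take a block $\La(C,c,\delta)$ of positive measure with
$C\delta<\vep_1$, and a finite partition $\xi'$ of diameter less than
$\delta$. Suppose that $x\in H_n$, with branch $\psi$, and that $y$ has
the same $\xi'$-itinerary as $x$. Then $f^{n-t}y=\psi_t(f^ny)$ by
induction on $t$, since both points are within $\vep_1$ of $f^{n-t}x$
and have the same image. So $d(x,y)\le C\delta e^{-cn}$. Almost every
$x$ lies in infinitely many $H_n$, so $\xi'$ is a one-sided generator.

Let $\cB$ be the Borel $\sigma$-algebra. Since $f$ is injective on the
atoms of $\xi$, we have $\xi\vee f^{-1}\cB=\cB$. Therefore
$$
h_\mu(f)=H_\mu(\xi'\mid f^{-1}\cB)\le H_\mu(\xi\mid f^{-1}\cB)
\le h_\mu(f,\xi),
$$
and the lemma follows.
\end{proof}

By (E) and Lemma~\ref{l.entropy}, $P\le\log\#\xi+\sup\phi<\infty$.
Suppose that (R) fails. Then there are expanding ergodic measures
$\mu_k$ such that
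\begin{equation}\label{e.fail}
P_{\mu_k}>P-1/k\quad\text{and}\quad\hat\mu_k(\La(k,1/k,1/k))<1/k .
\end{equation}
Pass to a subsequence converging to some $\mu$, and choose $\xi$ as
above with $\mu(\partial\xi)=0$. The function
$\nu\mapsto h_\nu(f,\xi)$ is upper semicontinuous at $\mu$, so
Lemma~\ref{l.entropy} shows that $\mu$ is an equilibrium state. By (E),
almost all its ergodic components are expanding. Hence $\chi(\mu)<0$,
and Lemma~\ref{l.pliss} contradicts \eqref{e.fail}. So (R) holds, and
Theorem~\ref{t.A} follows from Theorem~\ref{t.D}. \qed

\section{Proof of Theorem~\ref{t.B}}\label{s.B}

Write $\lambda=\lambda(f)$, $P'=P_r^{m-1}(f,\phi)+m\lambda/r$ and
$Q=[0,1]^m$. A \emph{chart} is a $C^r$ map $\sigma:Q\to M$ with
$\|\sigma\|_r\le1$ and image in $f(M)$. It need not be injective. To
\emph{subdivide} a map means to cut its domain into equal cubes and
rescale each of them to unit size. Cutting into $k^m$ cubes divides
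$\|\cdot\|_r$ by at least $k$. In particular, $f(M)$ is covered by
finitely many charts, which we fix and call \emph{roots}.

\subsection{Reparametrizations}

The complexity of a semi-algebraic set is the least sum of the degrees
of a family of polynomials defining it. Sets and maps obtained from
sets of bounded complexity by a fixed first order formula again have
bounded complexity. We use the Yomdin--Gromov algebraic lemma
\cite{Gr,Bur08}: \emph{a compact semi-algebraic set of dimension at
most $k$ in a fixed bounded region of $\R^n$ is the union of the images
of at most $K$ maps of $[0,1]^k$ with $\|\cdot\|_r\le1$, where $K$
depends only on the region, on $r$ and on the complexity.}

The next lemma is due to Yomdin \cite{Yom87,Gr}. We recall its proof,
to obtain the precise form that we need.

\begin{lemma}\label{l.yomdin}
Given $\gamma>0$, there are $\vep_0>0$ and $K$ with the following
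property. For every chart $\sigma$, every $x\in M$ and every
$\ell\ge1$, the set $\sigma^{-1}(B(x,\ell,\vep_0))$ is covered by the
images of a family $\Theta(\sigma,x)$ of at most
$Ke^{(m\lambda/r+\gamma)\ell}$ maps $\theta:Q\to Q$ of class $C^r$ such
that
$$
\|D\theta\|\le\tfrac12,\qquad
\|D(f^j\sigma\theta)\|\le1\ \text{ for }0\le j\le\ell,\qquad
f^\ell\sigma\theta\text{ is a chart}.
$$
\end{lemma}

\begin{proof}
Let $g:Q\to\R^D$ satisfy $\|D^rg\|\le A$ with $A\ge1$, and let $B$ be a
closed unit ball. Subdivide $g$ into $O(A^{m/r})$ pieces, each within
$C^r$-distance $1$ of a polynomial $q$ of degree less than $r$. Apply
the algebraic lemma to the graph of $q$ over $Q\cap q^{-1}(2B)$, where
$2B$ is the concentric ball of radius $2$, and subdivide once more. We
find that $g^{-1}(B)$ is covered by at most $K_0A^{m/r}$ maps $\theta$
with $\|D\theta\|\le1$ and $\|g\theta\|_r\le1$, where
$K_0=K_0(r,m,D)$.

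Choose $p$ so that $A=2\max\{1,\|Df^p\|_\infty\}$ satisfies
$K_0A^{m/r}\le e^{(m\lambda/r+\gamma)p}$. If $\varsigma$ is a chart
with $\|\varsigma\|_r\le\vep_0$ and $\vep_0$ is small, the chain rule
gives
$$
\|D^r(f^p\varsigma)\|\le\|Df^p\|_\infty\,\vep_0+O(\vep_0^2)\le A\vep_0 .
$$
So the previous paragraph applies to $g=f^p\varsigma/\vep_0$, and
produces pieces with $\|f^p\varsigma\theta\|_r\le\vep_0$. Subdivide
$\sigma$ into pieces of norm at most $\vep_0$, and repeat this step at
the times $p,2p,\ldots\le\ell$, using the $\vep_0$-balls around
$f^px,f^{2p}x,\dots$ The first derivatives at all times $j\le\ell$, and
the norm $\|\cdot\|_r$ at time $\ell$, are then bounded independently
of $\sigma$, $x$ and $\ell$. A last subdivision completes the proof.
\end{proof}

\subsection{Near-critical values}

The conorm of a linear map $A$ is $\min_{|v|=1}|Av|$. Given a chart
$\sigma$ and $\rho>0$, we call $t\in Q$ \emph{thin} if it is within
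$\rho$ of $\partial Q$ or the conorm of $D\sigma(t)$ is at most $\rho$.
Otherwise we call it \emph{thick}. Let $Y(\sigma,\rho)$ be the image
under $\sigma$ of the set of thin points. The following is a variant of
Yomdin's quantitative Sard theorem \cite{Yom83}.

\begin{lemma}\label{l.sard}
There is $K_1\ge1$ such that, for every chart $\sigma$ and every small
$\rho$, the set $Y(\sigma,\rho)$ lies in the $K_1\rho$-neighborhood of
a union of at most $K_1\rho^{-m/r}$ disks.
\end{lemma}

\begin{proof}
The restrictions of $\sigma$ to the faces of $Q$ take care of the
points near $\partial Q$. Fix finitely many smooth embeddings
$\kappa:[-2,2]^m\to\inte M$ such that the sets $\kappa((-1,1)^m)$ cover
$f(M)$. Subdivide $\sigma$ into $O(\rho^{-m/r})$ cubes of side at most
$\rho^{1/r}$. Each piece has the form $\kappa\circ g$, with
$g:Q\to(-1,1)^m$ and $\|D^rg\|\le K\rho$. So $g$ is within
$C^1$-distance $K\rho$ of a polynomial $q:Q\to[-2,2]^m$ of degree less
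than $r$. The points of this cube where $D\sigma$ has conorm at most
$\rho$ correspond to points of
$$
G=\{t\in Q:\text{the conorm of }Dq(t)\text{ is at most }K_2\rho\},
$$
for a uniform constant $K_2$. It suffices to show that $q(G)$ is within
$K\rho$ of the images of boundedly many maps
$[0,1]^{m-1}\to[-2,2]^m$ with $\|\cdot\|_r\le1$. Indeed, composing
these with $\kappa$ and subdividing yields boundedly many disks.

The set $q(G)$ is compact and semi-algebraic, of bounded complexity.
Suppose that it contains a cube $I$ of side $b$, with edges parallel to
the axes. For $y\in I$, let $h(y)$ be the lexicographically least point
of $G\cap q^{-1}(y)$. The map $h$ is semi-algebraic of bounded
complexity. So it is differentiable almost everywhere, and each segment
parallel to an axis splits into boundedly many points and intervals on
which the coordinates of $h$ are monotone. As $h$ takes values in $Q$,
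we get $\int_I\|Dh\|\le Kb^{m-1}$. On the other hand,
$q\circ h=\mathrm{id}$ gives $\|Dh\|\ge1/(K_2\rho)$ almost everywhere.
Hence $b\le KK_2\rho$.

Consequently every point of $q(G)$ is within $K\rho$ of the boundary of
$q(G)$ in $\R^m$. This boundary is a compact semi-algebraic set of
bounded complexity and dimension at most $m-1$. The algebraic lemma
provides the required maps.
\end{proof}

\begin{corollary}\label{c.thin}
Let $\gamma>0$, let $\vep>0$ be small enough, and put
$$
\rho_\ell=\vep\Big/\Big(3K_1\max_{0\le j\le\ell}\|Df^j\|_\infty\Big).
$$
Then
$\sup_\sigma Z_\ell(Y(\sigma,\rho_\ell),\vep)\le e^{(P'+2\gamma)\ell}$
for all large $\ell$, the supremum being over all charts.
\end{corollary}

\begin{proof}
Take $\vep$ so small that $|\phi(x)-\phi(y)|\le\gamma$ whenever
$d(x,y)\le\vep$. Each point of $Y(\sigma,\rho_\ell)$ is within
$d_\ell$-distance $\vep/3$ of one of the disks in Lemma~\ref{l.sard}.
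Moving the points of a separated set onto these disks, we obtain
$$
Z_\ell(Y(\sigma,\rho_\ell),\vep)\le
K_1\rho_\ell^{-m/r}\,e^{\gamma\ell}
\sup_{\varsigma\text{ disk}}Z_\ell(\varsigma,\vep/3).
$$
Since $-\frac1\ell\log\rho_\ell\to\lambda$, the claim follows.
\end{proof}

We shall use a standard consequence of the Brin--Katok formula
\cite{BK} and the ergodic theorem: if $\mu$ is ergodic and $\mu(A)>0$,
then
\begin{equation}\label{e.katok}
P_\mu\le\lim_{\vep\to0}\liminf_{n\to\infty}\frac1n\log Z_n(A,\vep).
\end{equation}

\begin{corollary}\label{c.S}
Condition (S) holds.
\end{corollary}

\begin{proof}
Let $A$ be the image under $f^n$ of the set of critical points of $f^n$
in $f(M)$. Subdividing the compositions of $f^n$ with the roots, we
find finitely many charts $\sigma$ such that the sets $Y(\sigma,\rho)$
cover $A$ for every $\rho$. By Corollary~\ref{c.thin} and
\eqref{e.katok}, an ergodic measure with $\mu(A)>0$ has
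$P_\mu\le P'<P$. Outside $A$, the inverse function theorem provides the
branches required in (S).
\end{proof}

\subsection{A uniform block}

\begin{proposition}\label{p.block}
There are a block $\La$ and $\eta>0$ such that $\hat\mu(\La)\ge\eta$
for every ergodic measure $\mu$ with $P_\mu>P-\eta$.
\end{proposition}

\begin{proof}
By \eqref{e.gap} we may fix $\gamma,\eta>0$ such that
\begin{equation}\label{e.choice}
P'+m\lambda/r+\eta(P-P')+5\gamma<P-\eta .
\end{equation}
Fix $\vep\le\vep_0$ as in the proof of Corollary~\ref{c.thin}. Then fix
$\ell$ so large that the conclusion of that corollary holds and
$$
Z_\ell(M,\vep)\le e^{(P+2\gamma)\ell},\qquad
\#\Theta(\sigma,x)\le\tfrac12e^{(m\lambda/r+2\gamma)\ell}.
$$
Thin and thick refer to $\rho=\rho_\ell$. Choose a maximal
$(\ell,\vep)$-separated set $E$ in $M$ and, for each chart $\sigma$, a
maximal $(\ell,\vep)$-separated set $E(\sigma)$ in $Y(\sigma,\rho)$.

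We attach a \emph{path} to each $x\in f(M)$. Choose a root $\sigma_0$
and $t_0\in Q$ with $\sigma_0(t_0)=x$. Suppose that a chart $\sigma_k$
and a point $t_k$ with $\sigma_k(t_k)=f^{k\ell}x$ have been defined.
Label the step $k$ thick or thin according to the type of $t_k$ for
$\sigma_k$. Choose $e_k$ with $f^{k\ell}x\in B(e_k,\ell,\vep)$, taking
$e_k\in E$ if the step is thick and $e_k\in E(\sigma_k)$ if it is thin.
Then choose $\theta_k\in\Theta(\sigma_k,e_k)$ and $t_{k+1}$ with
$\theta_k(t_{k+1})=t_k$, and put
$\sigma_{k+1}=f^\ell\sigma_k\theta_k$. The path of length $n$ consists
of $\sigma_0$ and of the labels, the points $e_k$ and the maps
$\theta_k$ for $k<n$. These choices need not be measurable.

\smallskip\noindent
\textbf{Claim 1:} \emph{There are $C,c,\delta$ such that
$x\in H_{k\ell}(C,c,\delta)$ whenever step $k$ of $x$ is thick.}

We have $\|\sigma_k\|_2\le1$, and $t_k$ is thick. By the inverse
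function theorem, there are $\delta>0$ and $C_0\ge1$, independent of
$x$ and $k$, and a $C_0$-Lipschitz map $h:B(f^{k\ell}x,\delta)\to Q$
with $\sigma_kh=\mathrm{id}$ and $h(f^{k\ell}x)=t_k$. Put
$\psi=\sigma_0\theta_0\cdots\theta_{k-1}h$. Then
$f^{k\ell}\psi=\mathrm{id}$ and $\psi(f^{k\ell}x)=x$. For $0\le i<k$
and $0\le j<\ell$, the map
$$
f^{i\ell+j}\psi=(f^j\sigma_i\theta_i)\,\theta_{i+1}\cdots\theta_{k-1}\,h
$$
has Lipschitz constant at most $2C_0\,2^{-(k-i)}$. This proves the
claim, with $C=2C_0$ and $c=(\log2)/\ell$.

\smallskip\noindent
\textbf{Claim 2:} \emph{The sum of $\prod_{k<n}e^{S_\ell\phi(e_k)}$
over all paths of length $n$ with at most $\eta n$ thick steps is at
most}
$$
K\exp\big(n\ell\,[P'+m\lambda/r+\eta(P-P')+4\gamma]\big).
$$

Fix the root and one of the at most $2^n$ sequences of labels. The
first $k$ steps determine $\sigma_k$. Given them, the sum of
$e^{S_\ell\phi(e_k)}$ over the possible pairs $(e_k,\theta_k)$ is at
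most $\frac12e^{(P+m\lambda/r+4\gamma)\ell}$ at a thick step, and at
most $\frac12e^{(P'+m\lambda/r+4\gamma)\ell}$ at a thin step.
Multiplying these bounds proves the claim.

\smallskip
Let $\La=\La(C,c,\delta)$, and let $\mu$ be ergodic with
$\hat\mu(\La)<\eta$. Then $\mu(H_{b\ell})<\eta$ for some $b$. By the
ergodic theorem for $f^\ell$, the frequency of visits to $H_{b\ell}$ is
less than $\eta$ on a set of positive measure. So there are $n_0$ and a
set $A\subset f(M)$ with $\mu(A)>0$ such that
$$
b+\#\{0\le k<n:f^{k\ell}x\in H_{b\ell}\}\le\eta n
\quad\text{for all }x\in A,\ n\ge n_0 .
$$
If step $k\ge b$ is thick, then $f^{(k-b)\ell}x\in H_{b\ell}$ by
Claim 1. Hence, for $n\ge n_0$, the path of length $n$ of any $x\in A$
has at most $\eta n$ thick steps.

The points $x$ with a given path of length $n$ lie in the image of
$g=\sigma_0\theta_0\cdots\theta_{n-1}$, and $f^jg$ is $1$-Lipschitz for
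all $j\le n\ell$. So, for any $\vep'>0$, an $(n\ell,\vep')$-separated
set contains at most $K(\vep')$ of them. They also satisfy
$S_{n\ell}\phi(x)\le\sum_{k<n}S_\ell\phi(e_k)+\gamma n\ell$. By Claim 2
and \eqref{e.choice},
$$
Z_{n\ell}(A,\vep')\le K(\vep')\,e^{(P-\eta)n\ell}
\quad\text{for all }n\ge n_0 .
$$
Now \eqref{e.katok} gives $P_\mu\le P-\eta$, which proves the
proposition.
\end{proof}

The pressure is finite, because $f$ is a Lipschitz map of a compact
manifold. Proposition~\ref{p.block} gives both (E) and (R), and
Corollary~\ref{c.S} gives (S). Thus Theorem~\ref{t.B} follows from
Theorem~\ref{t.D}. \qed

\end{document}
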